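\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title[The discrepancy of Levin's normal number]{The sharp constant and the typical order of discrepancy for Levin's normal number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The discrepancy of Levin's normal number in base 2 satisfies $ND_N=O((\log N)^2)$, and Hofer and Larcher showed that this order is attained infinitely often. We prove that $\limsup ND_N/(\log_2N)^2=4/3$, and that the single interval $[1/6,5/6)$ attains this value. In an odd prime base $p$ the corresponding constant is $p(p-1)/2$. We also show that such large values are exceptional: in base 2, the order of $ND_N$ is exactly $(\log N)^{3/2}$ for all $N$ outside a set of density zero.
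\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A number $\alpha\in[0,1)$ is normal in base $b$ if, for every $k$, each block of $k$ digits occurs in its expansion with limiting frequency $b^{-k}$. Equivalently, the sequence $x_n=\{b^n\alpha\}$, $n\ge0$, is uniformly distributed. To measure the speed of convergence, put
\[
R_N(t)=\#\{0\le n<N: x_n<t\}-Nt\qquad(0\le t\le 1).
\]
The discrepancy $D_N$ and the star discrepancy $D_N^*$ of $\alpha$ are given by
\[
ND_N=\sup_{t,t'}|R_N(t')-R_N(t)|,\qquad ND_N^*=\sup_t|R_N(t)|.
\]

By a theorem of Schmidt \cite{Schm}, every sequence has $ND_N\gg\log N$ for infinitely many $N$. Levin \cite{Lev} used the Pascal matrix to construct a normal number with $ND_N=O((\log N)^2)$, and Becher and Carton \cite{BC} extended his construction to nested perfect necklaces. Hofer and Larcher proved that Levin's number satisfies $ND_N\gg(\log N)^2$ for infinitely many $N$, first in base 2 \cite{HL1} and then in every prime base \cite{HL2}. The proof in \cite{HL1} builds a new interval for each of these $N$, and gives a lower bound of about $0.01\,(\log_2N)^2$.

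These results leave open how large the peaks of $ND_N$ really are, and whether the order $(\log N)^2$ is the rule or the exception. We answer both questions. Let
\[
\kappa_2=\frac13,\qquad \kappa_p=\frac{p-1}{4}\quad\text{for odd primes }p .
\]

\begin{theorem}\label{thm1}
Let $\alpha$ be Levin's normal number in a prime base $p$, as defined in Section~\ref{sec2}. Then
\[
\limsup_{N\to\infty}\frac{ND_N}{(\log_pN)^2}=2p\kappa_p,\qquad
\limsup_{N\to\infty}\frac{ND_N^*}{(\log_pN)^2}=p\kappa_p .
\]
For $p=2$ the first value is attained on a fixed interval:
\[
\limsup_{N\to\infty}\frac{\#\{0\le n<N:\ \frac16\le\{2^n\alpha\}<\frac56\}-\frac23N}{(\log_2N)^2}=\frac43 .
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $\alpha$ be Levin's normal number in base $2$. There are constants $C_1,C_2>0$ such that
\[
C_1(\log N)^{3/2}\le ND_N\le C_2(\log N)^{3/2}
\]
for all $N$ outside a set of natural density zero.
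\end{theorem}

Both theorems rest on a formula for $R_N(t)$ with error $O(\log N)$, Proposition~\ref{prop1}. To obtain it we split the points according to their position in a row of the construction, as is done in \cite{Lev,HL1}. Each part is close to a $(0,1)$-sequence. The number $\kappa_p$ is Faure's constant for the van der Corput sequence \cite{F81}, which has the largest star discrepancy among all $(0,1)$-sequences \cite{Kri,F07}. Our Lemma~\ref{upper} is a version of that fact. The main point of Theorem~\ref{thm1} is that almost all the parts come close to this worst case at the same time, and with both signs. As in \cite{HL1}, the bias comes from the many zeros of Pascal's triangle modulo $p$.

We do not settle the general question raised in \cite{HL1}, namely what the smallest possible order of discrepancy of a normal number is.

\section{Levin's normal number and a formula for its discrepancy function}\label{sec2}

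Fix a prime $p$. Implied constants depend at most on $p$ unless indicated otherwise. We identify digits with elements of $\F_p$. The symbol $\binom xi$ denotes the usual polynomial in $x$ if $i\ge0$, and $0$ if $i<0$.

Let $m\ge1$ and $M=p^m$. For $n=\sum_{i<M}e_i(n)p^i$ with digits $e_i(n)$, put
\[
y_n(k)=\sum_{i=0}^{M-1}e_i(n)\binom{k+i}{i}\bmod p\qquad(k\in\mathbb Z).
\]
This sequence has period $M$, by Vandermonde's identity. We call $y_n(0)\dots y_n(M-1)$ the $n$th \emph{row}. The block $\mathcal A_m$ is the concatenation of the rows $n=0,1,\dots,p^M-1$, and Levin's number is $\alpha=0.\mathcal A_1\mathcal A_2\mathcal A_3\dots$ in base $p$. This is the number studied in \cite{HL1,HL2}. The number of digits before $\mathcal A_m$ is $n_m=\sum_{1\le i<m}p^ip^{p^i}$.

Let $\Delta v(k)=v(k+1)-v(k)$. Then
\begin{equation}\label{tri}
\Delta^jy_n(k)=e_j(n)+\sum_{i>j}e_i(n)\binom{k+i}{i-j}.
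\end{equation}
The binomial transform of a word $v=v_0v_1\dots$ is
\[
B_j(v)=\Delta^jv(0)=\sum_{i\le j}(-1)^{j-i}\binom ji v_i .
\]
It is triangular with ones on the diagonal. Hence two words first differ at the same index as their transforms, and by the same amount.

The first lemma shows that the carry from $n$ to $n+1$ can be read off from the end of the $n$th row.

\begin{lemma}\label{carry}
For $1\le r\le M$, the last $r$ digits of the $n$th row are in bijection with $n\bmod p^r$. Let $n<p^M-1$, and let $c$ be the least index with $e_c(n)\ne p-1$. Then the words $(y_n(-1),y_n(-2),\dots)$ and $(-1,0,0,\dots)$ have a longest common prefix of length $c$, and
\[
y_{n+1}(k)-y_n(k)=\sum_{l=0}^c\binom{k+l}{l}.
\]
\end{lemma}

\begin{proof}
For $0\le l<M$ we have $y_n(-1-l)=\sum_{i\le l}(-1)^i\binom li e_i(n)$. This map is triangular and invertible, and it sends $(-1,-1,\dots)$ to $(-1,0,0,\dots)$. In passing from $n$ to $n+1$, each of $e_0,\dots,e_c$ increases by $1$ modulo $p$, and the other digits are unchanged.
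\end{proof}

For $1\le r\le M$, the $r$th \emph{column} consists of the points $x_{n,r}=x_{n_m+Mn+M-r}$. With $n$ and $c$ as in Lemma~\ref{carry}, the first $M$ digits of $x_{n,r}$ are
\begin{equation}\label{digits}
z_i=y_n(i-r)+G_{r,c}(i),\qquad
G_{r,c}(i)=\begin{cases}0&(0\le i<r),\\ \sum_{l\le c}\binom{i-r+l}{l}&(i\ge r).\end{cases}
\end{equation}

Fix $t=0.t_0t_1\ldots\in[0,1)$, where infinitely many digits differ from $p-1$. Put $\tau_j=\{p^jt\}$, so that $p\tau_j=t_j+\tau_{j+1}$. Call $r$ \emph{regular} if $(t_{r-1},\dots,t_0)\ne(-1,0,\dots,0)$. At most one $r$ is not regular. For regular $r$, let $c_r<r$ be the length of the longest common prefix of these two words, and put
\[
\gamma_j(r)=B_j(G_{r,c_r})\qquad(0\le j<M).
\]
If $r$ is not regular, put $\gamma_j(r)=0$.

Now let $\nu=\sum_{j<M}a_jp^j$ with digits $a_j$. For each column $r$ define
\begin{equation}\label{sigma}
\sigma_j=\Delta^jy_\nu(-r)+\gamma_j(r)-B_j(t)\in\F_p .
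\end{equation}
Starting from $\eta_M=0$, define $\chi_j:\F_p\to\{0,1\}$ and $\eta_j$ for $j=M-1,\dots,0$ by
\[
\chi_j(0)=\eta_{j+1},\qquad \chi_j(\delta)=\one[t_j+\delta\ge p]\quad(1\le\delta<p),\qquad \eta_j=\chi_j(\sigma_j).
\]
Here $t_j+\delta$ is a sum of integers. The number of $\delta\ne\sigma_j$ with $\chi_j(\delta)=1$ is
\begin{equation}\label{w}
w_j=t_j+\eta_{j+1}-\eta_j=(p-1)\tau_j+\varepsilon_{j+1}-\varepsilon_j,\qquad\text{where }\varepsilon_j=\eta_j-\tau_j .
\end{equation}
Finally put
\[
F_j(r)=\sum_{h=1}^{a_j}\bigl(\chi_j(\sigma_j-h)-\tau_j\bigr).
\]

\begin{proposition}\label{prop1}
If $N=n_m+M\nu+k$ with $0\le\nu<p^M$ and $0\le k<M$, then
\[
R_N(t)=\sum_{r=1}^M\sum_{j=0}^{M-1}F_j(r)+O(M).
\]
\end{proposition}

\begin{proof}
Let $E_r=\#\{0\le n<\nu:x_{n,r}<t\}-\nu t$.

\textbf{Case 1:} $r$ is regular. Let $z'$ be the word \eqref{digits} with $c$ replaced by $c_r$. The words $z$ and $z'$ have the same first $r$ digits. If these are $t_0,\dots,t_{r-1}$, then $z=z'$ by Lemma~\ref{carry}. So $x_{n,r}<t$ if and only if $z'$ precedes $t_0\dots t_{M-1}$ lexicographically, unless the two words are equal. Equality occurs for at most one $n$, by \eqref{tri}.

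The integers $n<\nu$ split into groups indexed by $j$ and $1\le h\le a_j$, where $e_j(n)=a_j-h$ and $e_i(n)=a_i$ for $i>j$. By \eqref{tri}, each word of length $j$ occurs exactly once in such a group as a prefix of $z'$. Of these prefixes, $\lfloor p^jt\rfloor$ precede $t_0\dots t_{j-1}$. For the word $z'$ with prefix $t_0\dots t_{j-1}$, the differences $B_i(z')-B_i(t)$ for $i=j,j+1,\dots$ are
\[
\sigma_j-h,\ \sigma_{j+1},\ \sigma_{j+2},\ \dots
\]
Suppose the first nonzero one is $\delta$, at index $i$. Then $z'$ first differs from $t$ at $i$, and $z_i'\equiv t_i+\delta$. This digit is smaller than $t_i$ exactly when $t_i+\delta\ge p$. So the group contains $\lfloor p^jt\rfloor+\chi_j(\sigma_j-h)$ words preceding $t_0\dots t_{M-1}$. It follows that $E_r=\sum_jF_j(r)+O(1)$.

\textbf{Case 2:} $r$ is not regular. Since $F_j(r)=O(1)$, it suffices to show that $E_r=O(M)$. Here $t$ begins with $0^{r-1}(p-1)$. Each of the $p-1$ smaller prefixes of length $r$ corresponds to one residue class of $n$ modulo $p^r$, and contributes an error $O(1)$. The prefix $0^{r-1}(p-1)$ occurs when $n+1=p^rn'$, and it is followed by the digits
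\[
y_{n+1}(l)=\sum_ie_i(n')\binom{l+r+i}{l},\qquad l=0,1,\dots,M-1 .
\]
The matrix $\bigl(\binom{l+r+i}{l}\bigr)_{0\le l,i<j}$ has determinant $1$, as one sees by taking repeated differences in $i$. So, for $j\le M-r$, the first $j$ of these digits take each value once as $n'$ runs through an interval $[ap^j,(a+1)p^j)$. Such an interval contributes an error of at most $1$, and the range of $n'$ is a disjoint union of $O(M)$ of them.

Summing over $r$ gives the stated formula for the points with index in $[n_m,N)$. If all $a_j=p-1$, then $F_j(r)=\varepsilon_{j+1}-\varepsilon_j$ by \eqref{w}, and the sum over $j$ telescopes. Hence a complete block $\mathcal A_i$ contributes $O(p^i)$, and $R_{n_m}(t)=O(M)$.
\end{proof}

\section{Some properties of Pascal's triangle modulo $p$}

Put
\[
\theta=\log_p\frac{p(p+1)}2\in\Bigl(\frac32,2\Bigr),\qquad \ell=p^{\lfloor m/2\rfloor}.
\]
Lucas' theorem says that $\binom ab$ is congruent modulo $p$ to the product of the binomial coefficients of the corresponding digits of $a$ and $b$. So for every power $Q$ of $p$,
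\begin{equation}\label{lucas}
\#\Bigl\{0\le a,b<Q:\ \binom ab\not\equiv0\pmod p\Bigr\}=Q^\theta .
\end{equation}
We use this to show that the terms $\gamma_j(r)$ rarely matter. Let $\Gamma=\{(j,r):\gamma_j(r)\ne0\}$.

\begin{lemma}\label{sparse}
Uniformly in $t$, the following hold.
\begin{enumerate}
\item[(a)] $\#\Gamma\le3M^\theta$.
\item[(b)] As $(j,r)$ runs through $\Gamma$, each of the pairs $(j\bmod\ell,\,r)$ and $(j,\lfloor(r-1)/\ell\rfloor)$ takes $O(M^{(1+\theta)/2})$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be regular, $c=c_r$ and $\rho_r=r-c-1$. The generating function of $G_{r,c}$ is $x^r\sum_{l\le c}(1-x)^{-l-1}$. Therefore $\gamma_j(r)$ is the coefficient of $x^{j-r}$ in
\[
\sum_{l\le c}(1-x)^{j-l-1}=\frac{(1-x)^{j-c-1}-(1-x)^j}{x}.
\]
It vanishes for $j<r$, and for $j\ge r$ it equals
\[
(-1)^{j-r}\left(\binom j{r-1}-\binom{j-r+\rho_r}{\rho_r-1}\right).
\]
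So every $(j,r)\in\Gamma$ has $j\ge r$ and
\begin{equation}\label{rho}
\binom{j-r+\rho}{\rho-1}\not\equiv0\pmod p\qquad\text{for some }\rho\in\{r,\rho_r\}.
\end{equation}
By the definition of $c_r$, a given $\rho$ can occur only with $r=\rho$, $r=\rho+1$ or $r=\rho^++1$, where $\rho^+$ is the first index after $\rho$ at which $t$ has a nonzero digit. Now (a) follows from \eqref{lucas}.

By Lucas' theorem, \eqref{rho} remains true when both entries are reduced modulo $\ell$. There are $\ell^\theta$ such reduced pairs, and each allows $M/\ell$ values of $\rho$. So $(j\bmod\ell,r)$ takes at most $3M\ell^{\theta-1}$ values.

For the second pair, put $a=\lfloor(j-r+\rho)/\ell\rfloor$, $b=\lfloor(\rho-1)/\ell\rfloor$ and $b'=\lfloor(r-1)/\ell\rfloor$. Again $\binom ab\not\equiv0$, which leaves $(M/\ell)^\theta$ pairs $(a,b)$. As $\rho$ runs through an interval, $\rho^+$ takes at most one value outside that interval. Hence each $b$ allows only $O(1)$ values of $b'$. Finally, $(a,b,b')$ determines $j$ up to $O(\ell)$. So $(j,b')$ takes $O(\ell(M/\ell)^\theta)$ values. Since $\ell\asymp M^{1/2}$, this proves (b).
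\end{proof}

\section{The proof of Theorem \ref{thm1}}

We first bound the contribution of one column.

\begin{lemma}\label{upper}
If $\nu<p^J$ and $J\le M$, then $\bigl|\sum_jF_j(r)\bigr|\le\kappa_pJ+O(1)$ for all $r$ and $t$.
\end{lemma}

\begin{proof}
We have $F_j(r)=0$ for $j\ge J$. The arguments $\sigma_j-h$ are distinct and different from $\sigma_j$, so
\[
-(p-1-w_j)\tau_j\le F_j(r)\le w_j(1-\tau_j).
\]
We will use only \eqref{w} and the conditions $\tau_j\in[0,1]$, $\eta_j\in\{0,1\}$ and $t_j=p\tau_j-\tau_{j+1}\in\{0,\dots,p-1\}$. These are preserved by the reflection $(t_j,\tau_j,\eta_j)\mapsto(p-1-t_j,1-\tau_j,1-\eta_j)$, which sends $w_j$ to $p-1-w_j$. It is therefore enough to prove
\[
S:=\sum_{j<J}w_j(1-\tau_j)\le\kappa_pJ+O(1).
\]

\textbf{Case 1:} $p=2$. Summation by parts gives
\[
S=\sum_{j<J}\bigl(t_j(1-\tau_j)+\eta_{j+1}(\tau_{j+1}-\tau_j)\bigr)+O(1).
\]
The summand is at most $\tau_j$ if $t_j=0$, and at most $1-\tau_j$ if $t_j=1$. In both cases this bound is $\|\tau_j\|$, the distance to the nearest integer. Since $2\|x\|+\|2x\|\le1$ for all $x$, we get $3S\le J+O(1)$.

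\textbf{Case 2:} $p=2q+1$. Put $v_j=\tau_j-\frac12$ and $\omega_j=w_j-q$. By \eqref{w},
\[
w_j(1-\tau_j)=\frac q2+\frac{\varepsilon_{j+1}-\varepsilon_j}{2}-\omega_jv_j .
\]
Let $\Phi_j=|v_j|/p$ if $v_j$ and $\eta_j-\frac12$ have opposite signs, and $\Phi_j=0$ otherwise. Since $q/2=\kappa_p$, it suffices to show that
\begin{equation}\label{pot}
\omega_jv_j\ge\Phi_j-\Phi_{j+1}.
\end{equation}
This is clear if $v_j=0$, so by reflection we may assume $v_j>0$. From $pv_j=t_j-q+v_{j+1}$ we get $t_j\ge q$. Hence $\omega_j=t_j-q+\eta_{j+1}-\eta_j\ge-1$.

If $\omega_j\ge1$, then $\omega_jv_j\ge\Phi_j$. If $\omega_j=0$ and $\eta_j=1$, then $\Phi_j=0$. In the remaining cases $t_j=q$ and $\eta_{j+1}=0$, so that $v_{j+1}=pv_j$ and $\Phi_{j+1}=v_j$. Then \eqref{pot} reads $0\ge v_j/p-v_j$ if $\eta_j=0$, and $-v_j\ge-v_j$ if $\eta_j=1$.
\end{proof}

The next result determines the largest discrepancy at every stage of a block.

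\begin{proposition}\label{prop2}
For $1\le J\le M$, with maxima taken over $n_m\le N<n_m+Mp^J$,
\[
\max ND_N^*=\kappa_pMJ+O(M^\theta),\qquad \max ND_N=2\kappa_pMJ+O(M^\theta).
\]
\end{proposition}

\begin{proof}
The upper bounds follow from Proposition~\ref{prop1} and Lemma~\ref{upper}. For the lower bounds we find $\nu<p^J$ and two points $t^\pm$ such that, for $N=n_m+M\nu$,
\begin{equation}\label{pm}
R_N(t^\pm)=\pm\kappa_pMJ+O(M^\theta).
\end{equation}

If $p=2$, we may assume that $J$ is even, and we take $\nu=(2^J-1)/3$. Thus $a_j=1$ exactly for the even $j<J$. Summing $\binom{k+i}{i}\equiv\binom{k+i+2}{i}-\binom{k+i}{i-2}$ over these indices gives $y_\nu(k)=\binom{k+J}{J-2}$. If $p=2q+1$, we take $a_j=q$ for all $j<J$, which gives $y_\nu(k)=q\binom{k+J}{J-1}$. In the two cases,
\[
\Delta^jy_\nu(-r)=\binom{J-r}{J-2-j}\qquad\text{and}\qquad\Delta^jy_\nu(-r)=q\binom{J-r}{J-1-j}.
\]
The upper entry runs through all residues modulo $M$. By \eqref{lucas} and Lemma~\ref{sparse}(a), for every $t$ all but $O(M^\theta)$ pairs $(j,r)$ therefore satisfy
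\begin{equation}\label{good}
\sigma_j=-B_j(t),\qquad\sigma_{j+1}=-B_{j+1}(t).
\end{equation}
The other pairs contribute $O(M^\theta)$ to $R_N(t)$, so we consider only those with \eqref{good}.

\textbf{Case 1:} $p=2$. Take $t^+=\frac56=0.110101\ldots$ and $t^-=\frac16=0.001010\ldots$. Each is an alternating word with its first digit changed. Hence $B_j(t^\pm)=1$ for $j\ge2$. For even $j$ with $2\le j<J$ we obtain
\[
F_j(r)=\chi_j(0)-\tau_j=\chi_{j+1}(1)-\tau_j=t_{j+1}-\tau_j=\pm\tfrac23 .
\]
This proves \eqref{pm}.

\textbf{Case 2:} $p=2q+1$. Take $t^+=\frac12$, all of whose digits are $q$. For $1\le j<J$ we have $\sigma_j=0$ and $\chi_j(-1)=\dots=\chi_j(-q)=1$. Thus $F_j(r)=q/2$.

Let $t^-$ have the digits $q(1+2^i)\bmod p$ for $i<\ell$, and $q$ for $i\ge\ell$. If $j=a\ell+b$ with $a\ge1$ and $0\le b<\ell$, then Lucas' theorem gives
\[
B_j(t^-)=q\sum_{i<\ell}(-1)^{j-i}\binom bi2^i=(-1)^aq .
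\]
So, apart from $O(M^{1/2})$ values of $j$, we have $\sigma_j=\sigma_{j+1}=\pm q$, $t_j=t_{j+1}=q$ and $\tau_j=\frac12$. Then $\chi_j$ vanishes on $\{1,\dots,q\}$. If $\sigma_j=-q$, these are exactly the arguments $\sigma_j-h$. If $\sigma_j=q$, the arguments are $0,\dots,q-1$, and $\chi_j(0)=\chi_{j+1}(q)=0$. In both cases $F_j(r)=-q/2$ for $j<J$, and \eqref{pm} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $m\ge2$ and $n_m\le N<n_{m+1}$, and let $J\ge1$ be least with $N<n_m+Mp^J$. Then $M\le p\log_pN$, because $n_m\ge p^{M/p}$, and also $J\le\log_pN+1$. By Proposition~\ref{prop2},
\[
\tfrac12ND_N\le ND_N^*\le p\kappa_p(\log_pN)^2+O((\log N)^\theta).
\]
Conversely, take $J=M/p$ in \eqref{pm}. Then $\log_pN=M/p+O(m)$, so
\[
R_N(t^\pm)=\pm p\kappa_p(\log_pN)^2+O((\log N)^\theta).
\]
For $p=2$ we have $t^-=\frac16$ and $t^+=\frac56$ for every $m$, which gives the last assertion.
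\end{proof}

\section{The proof of Theorem \ref{thm2}}

From now on $p=2$ and $m$ is large. Fix $J$ with $M/4\le J\le M$. Let $\nu$ be uniformly distributed on $\{0,\dots,2^J-1\}$, and write $y=y_\nu$. ``With high probability'' means with probability $1-o(1)$ as $m\to\infty$, uniformly in $J$. We will show that, with high probability,
\begin{equation}\label{goal}
\sup_t\Bigl|\sum_{r}\sum_jF_j(r)\Bigr|\asymp M^{3/2}.
\end{equation}

This implies Theorem~\ref{thm2}. Indeed, let $n_m\le X<n_{m+1}$. The integers $N<n_{m-1}$ and $n_m\le N<n_m+M2^{M/4}$ are $o(X)$ in number. The range $n_{m-1}\le N<n_m$ is covered by \eqref{goal} for $m-1$, together with Proposition~\ref{prop1}. If any $N\le X$ remain, use the least $J$ with $X<n_m+M2^J$, for which $M2^J\le2X$. In both ranges $\log N\asymp M$.

We will use the following consequence of \eqref{tri}.
\begin{quote}
(I) Let $[j_i,j_i+L_i)$ be disjoint subintervals of $[0,J)$. For each $i$ take any $L_i$ consecutive values of $\Delta^{j_i}y$. Then all these values are independent uniform bits.
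\end{quote}
To see this, apply the binomial transform to each string. The result is a family of values $\Delta^jy(k_j)$ with distinct $j<J$, and these are independent and uniform by \eqref{tri}.

Let $\mathcal J=\{0,\dots,J-2\ell\}$. For $j\in\mathcal J$, $1\le s\le m$ and $u\in\F_2^s$, put
\begin{gather*}
Y_{j,s}(r)=\bigl(\Delta^iy(-r)\bigr)_{j\le i<j+s},\qquad \gamma_{j,s}(r)=\bigl(\gamma_i(r)\bigr)_{j\le i<j+s},\\
Z_{j,s}(u)=\frac1{\sqrt M}\sum_{r=1}^M\bigl(\one[Y_{j,s}(r)=u]-2^{-s}\bigr),\qquad Z_{j,s}=\max_u|Z_{j,s}(u)| .
\end{gather*}
The vector $Y_{j,s}(r)$ is the binomial transform of the $s$ consecutive values of $\Delta^jy$ starting at $-r$.

\begin{lemma}\label{moment}
We have $(\E Z_{j,s}^8)^{1/8}\ll s2^{-3s/16}\sqrt{M/(J-j)}$. If $j\le J/2$, then $(\E Z_{j,s}^8)^{1/8}\ll s2^{-3s/8}$.
\end{lemma}

\begin{proof}
Put $L=J-j\ge\sqrt M$. Split the columns into $O(M/L)$ intervals of length at most $L/2$, and split each interval into residue classes modulo $s$. In each class the vectors $Y_{j,s}(r)$ are independent and uniform, by (I). The number of them equal to $u$ is binomial with some mean $\beta\le L2^{-s}$, and its eighth central moment is $O(\beta^4+\beta)$. Bound the maximum of the eighth powers by their sum over $u$, and then apply Minkowski's inequality to the classes. This gives
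\[
(\E Z_{j,s}^8)^{1/8}\ll\frac{\sqrt M\,s}{L}\bigl(L^42^{-3s}+L\bigr)^{1/8}\ll s\sqrt{M/L}\,\bigl(2^{-3s/8}+L^{-3/8}\bigr).
\]
Now use $L\ge2^{s/2}$ in general, and $L\ge M/8\ge2^s/8$ for $j\le J/2$.
\end{proof}

Since $\theta=\log_23>\frac32$, Lemma~\ref{sparse}(a) no longer allows us to discard the terms $\gamma_j(r)$. The next lemma shows that their effects cancel, uniformly in $t$.

\begin{lemma}\label{junction}
With high probability, for all $t$, all $s\le m$, all $\mathcal J'\subseteq\mathcal J$ and all choices of $u_j\in\F_2^s$,
\[
\sum_{j\in\mathcal J'}\sum_{r=1}^M\Bigl(\one[Y_{j,s}(r)+\gamma_{j,s}(r)=u_j]-\one[Y_{j,s}(r)=u_j]\Bigr)=O(M^{1.44}).
\]
\end{lemma}

\begin{proof}
Divide the pairs $(j,r)$ into $2mM$ cells, according to $j\bmod2\ell$, $\lfloor(r-1)/\ell\rfloor$ and $r\bmod m$. Within a cell the vectors $Y_{j,s}(r)$ are independent and uniform, by (I) with $L_i=2\ell\ge\ell+m$.

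A \emph{configuration} in a cell consists of a value of $s$, a set $S$ of indices $j$ with a vector $u_j$ for each, and a set $S'$ of columns with a value $c_r<r$ for each. Put $\lambda=\#S+\#S'$. For given $\lambda\ge1$ there are at most $m(2M^2)^\lambda$ configurations. A configuration determines the summands of the lemma on $S\times S'$. They are independent, have mean zero and lie in $[-1,1]$. They vanish except at the pairs with $\gamma_{j,s}(r)\ne0$, which we call \emph{active}. Let $\mu$ be the number of active pairs. By Hoeffding's inequality, the sum over $S\times S'$ exceeds $4\sqrt{\mu\lambda m}$ in absolute value with probability at most $2e^{-8\lambda m}$. So with high probability this happens for no configuration in any cell.

Now let $t$, $s$, $\mathcal J'$ and the $u_j$ be given. In each cell let $S$ and $S'$ be the two projections of the set of active pairs with $j\in\mathcal J'$. If $(j,r)$ is active, then $(j+i,r)\in\Gamma$ for some $0\le i<m$. Summing over the cells, Lemma~\ref{sparse} therefore gives
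\[
\sum\mu\ll mM^\theta,\qquad\sum\lambda\ll m^2M^{(1+\theta)/2}.
\]
By the Cauchy--Schwarz inequality the whole sum is $O(m^2M^{(1+3\theta)/4})$, and $(1+3\theta)/4<1.439$.
\end{proof}

We also need a law of large numbers in the index $j$.

\begin{lemma}\label{lln}
Let $f_1,f_2,\dots:[0,\infty)\to[0,\infty)$ be fixed $1$-Lipschitz functions with $f_s(0)=0$, and put $U_j=\sum_{s\le m}f_s(Z_{j,s})$. Then, uniformly over deterministic sets $\mathcal J'\subseteq\mathcal J$,
\[
\E\Bigl|\sum_{j\in\mathcal J'}(U_j-\E U_j)\Bigr|=o(M).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{moment}, the terms with $s>K$ contribute $O(MK2^{-3K/16})$. So we may fix $K$ and assume that $f_s=0$ for $s>K$.

Fix a large power of two $A$, and put $P=M/A$. Call $j$ \emph{exceptional} if $J-j$ is within $2P$ of one of $1,2,4,\dots$. There are $O(P\log A)$ such indices, and by Lemma~\ref{moment} they contribute $O(\sqrt{MP\log A})$. We claim that
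\begin{equation}\label{cov}
\operatorname{Cov}(U_j,U_{j'})=o(1)
\end{equation}
uniformly for non-exceptional $j<j'$ with $j\equiv j'\pmod P$. Given this, the sum over the non-exceptional indices in one residue class has variance $\ll\sum_jM/(J-j)+o(1)\ll A\log A$. The total is then $O(M\sqrt{(\log A)/A})$, and the lemma follows by letting $A\to\infty$.

To prove \eqref{cov}, put
\[
X_{i,\xi}=\frac1{\sqrt M}\sum_{r=1}^M(-1)^{\xi\cdot Y_{i,K}(r)}\qquad\bigl(i\in\{j,j'\},\ \xi\in\F_2^K\setminus\{0\}\bigr).
\]
By Fourier inversion, $U_i$ is a fixed Lipschitz function of the vector $(X_{i,\xi})_\xi$. Let $J'$ be the largest integer with $J'\le J$ and $J'\equiv j\pmod P$. Then $J'>J-P>j'+P$. We condition on the digits $a_l$ with $l\ge J'$.

Now $\Delta^jy$ is uniformly distributed on a coset of the kernel of $\Delta^{J'-j}$. Since $\Delta^Pv(k)=v(k+P)+v(k)$, the restrictions of $\Delta^jy$ to the $P$ residue classes modulo $P$ are independent. Every summand of every $X_{i,\xi}$ has mean zero and depends only on $K$ consecutive classes. Each class is involved in $O_{A,K}(1)$ summands. A joint cumulant vanishes when its arguments split into two independent families. Hence the joint cumulants of order $d\ge2$ of the $X_{i,\xi}$ are $O_{A,K,d}(M^{1-d/2})$.

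It remains to find the covariances. Write $T=1+\Delta$ for the shift, and $\xi(\Delta)=\sum_{l<K}\xi_l\Delta^l$. The product of two summands is $(-1)^{(Wy)(0)}$, where
\[
W=T^{-r}\xi(\Delta)\Delta^i+T^{-r'}\xi'(\Delta)\Delta^{i'} .
\]
Regard $W$ as a power series in $\Delta$. By \eqref{tri}, the conditional mean of the product is $0$ if $W$ has order less than $J'$, and it is $1$ if $W$ has order at least $J$.

If $i\ne i'$, the order is less than $j+K<J'$. Suppose that $i=i'$ and that the order is at least $J'$. Then $T^{-r}\xi(\Delta)\equiv T^{-r'}\xi'(\Delta)$ modulo $T^P+1$. As polynomials in $T$, both $\xi(\Delta)$ and $\xi'(\Delta)$ have degree less than $K<P/2$, so they differ by a power of $T$. Thus $W=T^{-r}\xi(\Delta)\Delta^i(1+T^g)$ for some integer $g$. Either $W=0$, or its order is $i+l+2^h$ with $0\le l<K$ and $h\ge0$. This order is not in $[J',J)$, because $i$ is not exceptional.

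So the conditional covariance matrix does not depend on the conditioning, and its entries linking $j$ with $j'$ are zero. Along any sequence of parameters for which this bounded matrix converges, the vectors $(X_{j,\xi})_\xi$ and $(X_{j',\xi})_\xi$ therefore converge jointly, with all moments, to two independent Gaussian vectors. This proves \eqref{cov}.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
If the first nonzero entry of $(\sigma_j+1,\sigma_{j+1},\sigma_{j+2},\dots)$ is the $s$th, then $\chi_j(\sigma_j+1)=t_{j+s-1}$. By \eqref{sigma}, this condition says that $Y_{j,s}(r)+\gamma_{j,s}(r)=u_{j,s}$, for a vector $u_{j,s}$ that depends on $t$ but not on $r$. In particular $u_{j,1}=B_j(t)$. Likewise, the first $m$ entries vanish exactly when $Y_{j,m}(r)+\gamma_{j,m}(r)$ equals a certain vector $u_j'$. Since $\tau_j=\sum_{s\ge1}t_{j+s-1}2^{-s}$, we have for $j\in\mathcal J$
\begin{align*}
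F_j(r)={}&a_j\sum_{s=1}^mt_{j+s-1}\bigl(\one[Y_{j,s}(r)+\gamma_{j,s}(r)=u_{j,s}]-2^{-s}\bigr)\\
&+O\bigl(\one[Y_{j,m}(r)+\gamma_{j,m}(r)=u'_j]+M^{-1}\bigr).
\end{align*}
Apply Lemma~\ref{junction} to all the indicators. By Lemma~\ref{moment} and Markov's inequality, $\sum_{j\in\mathcal J}Z_{j,m}=o(M)$ with high probability. So with high probability, uniformly in $t$,
\begin{equation}\label{H}
\sum_r\sum_{j\in\mathcal J}F_j(r)=\sqrt M\,H(t)+o(M^{3/2}),\qquad H(t)=\sum_{j\in\mathcal J}\sum_{s=1}^ma_jt_{j+s-1}Z_{j,s}(u_{j,s}).
\end{equation}

\emph{The upper bound.} We have $|H(t)|\le\sum_{j,s}Z_{j,s}$. This sum has mean $O(M)$ by Lemma~\ref{moment}. By Lemma~\ref{lln} with $f_s(x)=x$, it is $O(M)$ with high probability. The indices $j\notin\mathcal J$ contribute at most $2\ell M\le2M^{3/2}$ to \eqref{goal}.

\emph{The lower bound.} Let $K$ be a large constant. Call an odd $i$ with $m<i\le J/2$ \emph{marked} if
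\[
a_i=1,\qquad a_{i-1}=\dots=a_{i-K}=0 .
\]
We choose the digits of $t$ from left to right. For marked $i$ we put $t_i=1$, and we choose $t_{i-1}$ so that $Z_{i,1}(B_i(t))=Z_{i,1}$. This is possible because $Z_{i,1}(0)=-Z_{i,1}(1)$, and because $t_{i-1}$ has the odd coefficient $i$ in $B_i(t)$. All other digits of $t$ are $0$. Then $F_j(r)=0$ for $j>J/2$, so by \eqref{H} it suffices to show that $H(t)\gg M$.

Collecting the terms of $H(t)$ that contain $t_i$ or $t_{i-1}$, we find
\[
H(t)\ge\sum_{i\text{ marked}}\Bigl(Z_{i,1}-\sum_{K<s\le m}(Z_{i-s+1,s}+Z_{i-s,s})\Bigr).
\]
No $Z_{j,s}$ occurs twice here. Put $f_s(x)=\max(x-2^{-s/16},0)$ for $s>K$ and $f_s=0$ for $s\le K$, and let $V$ be the number of marked indices. Then
\begin{equation}\label{three}
H(t)\ge\sum_{i\text{ marked}}Z_{i,1}-O(2^{-K/16}V)-\sum_{j\le J/2}\sum_{s\le m}f_s(Z_{j,s}).
\end{equation}
We estimate the three terms with implied constants independent of $K$.

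First, $2\sqrt M\,Z_{i,1}$ is the absolute value of a sum of $M$ characters of the digit vector of $\nu$. Any two characters are equal or orthogonal, so $\E Z_{i,1}^2\ge\frac14$. Lemma~\ref{moment} and H\"older's inequality give $\E Z_{i,1}\gg1$. By Lemma~\ref{lln}, the sum of $Z_{i,1}$ over all odd $i\in(m,J/2]$ is $\gg M$ with high probability. By \eqref{tri}, $Z_{i,1}$ depends only on the digits $a_l$ with $l>i$. Hence the variables
\[
\bigl(\one[i\text{ is marked}]-2^{-K-1}\bigr)Z_{i,1}
\]
have mean zero, and two of them are orthogonal if their indices differ by more than $K$. Their sum has variance $O(KM)$. So the first term of \eqref{three} is $\gg2^{-K}M$ with high probability.

Second, the same variance argument gives $V\le2^{-K}M$ with high probability.

Third, for $j\le J/2$, Lemma~\ref{moment} gives
\[
\E f_s(Z_{j,s})\le2^{7s/16}\,\E Z_{j,s}^8\ll s^82^{7s/16-3s}\ll2^{-2s}.
\]
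By Lemma~\ref{lln}, the last term of \eqref{three} is $O(2^{-2K}M)$ with high probability.

For a sufficiently large absolute constant $K$ the first term dominates. Thus $H(t)\gg M$ with high probability. This proves \eqref{goal}, and with it Theorem~\ref{thm2}.
\end{proof}

\begin{remark}
We have proved Theorem~\ref{thm2} only in base 2. For $p\ge5$ the exponent $(1+3\theta)/4$ in the proof of Lemma~\ref{junction} exceeds $3/2$, so an extension to all primes would need a stronger estimate at that point. We also do not know whether $ND_N/(\log N)^{3/2}$ has a limiting value for typical $N$ in a complete block.
\end{remark}

\end{document}
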